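\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\PP{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\E{\widehat{E}}
\def\ovk{\overline\kappa}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title{Exceptional normal affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
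\subjclass[2020]{Primary: 14R05; Secondary: 14J17, 14J26}
\keywords{Affine surface, Kodaira dimension zero, del Pezzo surface, exceptional $\Q$-homology plane}

\begin{abstract}
We classify normal affine surfaces whose smooth locus is not of general type and is neither $\A^1$- nor $\A^1_*$-ruled. Nothing is assumed about homology or singularities. Each such surface is the union of a unique minimal one and of disjoint affine lines. The minimal ones are the complements of smooth or nodal anticanonical curves in Du Val del Pezzo surfaces whose root systems satisfy an explicit condition, twelve further surfaces, and three families. The Euler characteristic is always positive, and it equals one only for the five exceptional $\Q$-homology planes. The classification holds in every characteristic other than $2$, $3$ and $5$, and fails in each of these three.
\end{abstract}

\maketitle

Except in \ref{prop:sharp}, the base field is algebraically closed of characteristic different from $2$, $3$ and $5$.

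\section{Main result}

Affine surfaces of non-general type are usually studied through rulings by affine lines or by punctured lines $\A^1_*=\A^1-\{0\}$, so it matters which surfaces have no such ruling. We call a smooth surface \emph{$\A^1$-ruled} (respectively \emph{$\A^1_*$-ruled}) if some smooth completion $(W,T)$ of it has a $\PP^1$-ruling whose fiber $F$ satisfies $F\cdot T=1$ (respectively $F\cdot T=2$). Over $\C$ these are the usual $\C^1$- and $\C^*$-rulings.

\begin{definition}
A normal affine surface $S'$ with smooth locus $S_0$ is \emph{exceptional} if $\ovk(S_0)\leq 1$ and $S_0$ is neither $\A^1$- nor $\A^1_*$-ruled.
\end{definition}

The $\Q$-acyclic complex exceptional surfaces are known. Fujita found the three smooth ones \cite[8.64]{Fuj}. Palka proved that there are two singular ones, first for topologically rational singularities \cite{Pal1} and then in general \cite{Pal2}. Beyond the acyclic case there are descriptions of minimal models of Kodaira dimension zero under other hypotheses. Iitaka and Zhang treat positive logarithmic geometric genus \cite{Iit,Zha}. Kojima treats smooth affine surfaces \cite{Koj1} and affine surfaces with quotient singularities for which $\ov p_g=0$ and $\ov P_2>0$ \cite{Koj2}. In this paper we find all exceptional surfaces.

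\begin{definition}
A \emph{Calabi--Yau pair} $(X,\Delta)$ consists of a normal projective surface and a reduced divisor $\Delta\neq0$ with $K_X+\Delta\equiv0$. We require the pair to be purely log terminal (plt) away from its \emph{corners}, that is, the smooth points of $X$ at which $\Delta$ has an ordinary node. The pair is \emph{ample} if $\Delta$ is irreducible and ample.

The \emph{index} $n$ of the pair is the order of $K_X+\Delta$ in the class group; it is finite by abundance. The \emph{volume form} is the rational $n$-canonical form with divisor $-n\Delta$, which is unique up to a constant. For an ample pair, an \emph{extension} of $V=X-\Delta$ is a normal affine surface $S'$ containing $V$ as an open subset, such that the volume form vanishes along each component of $S'-V$. We allow $S'=V$.
\end{definition}

Let $X$ be a del Pezzo surface with Du Val singularities and let $\wt X$ be its minimal resolution. A \emph{root} is a class $\alpha\in\Pic\wt X$ with $\alpha^2=-2$ and $\alpha\cdot K_{\wt X}=0$. We denote by $R(X)$ the system of all roots in the $\Q$-span of the $(-2)$-curves. We put $D_0=D_1=\emptyset$, $D_2=2A_1$ and $D_3=A_3$.

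\begin{theorem}\label{thm:main}
A normal affine surface $S'$ is exceptional if and only if it is an extension of $V=X-\Delta$ for one of the following ample Calabi--Yau pairs.
\begin{enumerate}
\item[\rm(E)] $X$ is a Du Val del Pezzo surface of degree $d$ and $\Delta$ is a smooth anticanonical curve in its smooth locus. Either $X\cong\PP^2$, or the Dynkin diagram of $R(X)$ is not a subdiagram of $D_{8-d}$.
\item[\rm(N)] $X$ is a Du Val del Pezzo surface and $\Delta$ is an irreducible nodal anticanonical curve in its smooth locus. The system $R(X)$ has a component of type $E_6$, $E_7$ or $E_8$.
\item[\rm(Y)] $\Delta\cong\PP^1$ and $(X,\Delta)$ is listed in Table~\ref{tab}. The table consists of twelve single pairs and of three families, of dimensions $1$, $2$ and $1$.
\end{enumerate}
The subset $V\subseteq S'$ is unique. Its complement is a disjoint union of affine lines. Each of them contains at most one singular point of $S'$, and such a point is cyclic.
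\end{theorem}

In Table~\ref{tab}, $X_3,X_4,X_6,X_3',X_4'$ are five pairs of Picard rank one, given by equations in \ref{con:five}. The subscript is the index $n$. The boundary of each passes through three singular points of types $A_{r-1}$, where $r$ runs through $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ for $n=3,4,6$ respectively. We write $p_r,p_r'$ for distinct boundary points of type $A_{r-1}$, and $q,q'$ for arbitrary boundary points. The symbol $X(Z)$ denotes a weighted blowup determined by a $\Q$-divisor $Z$ on the boundary, see \ref{con:blowup}. For $n=3$, $\tau$ is an automorphism of the boundary permuting its three special points cyclically. For $n=4$, $\iota$ is the involution of the boundary which fixes $p_2$ and exchanges $p_4$ with $p_4'$, and $q_0$ is its second fixed point. Isomorphisms inside the families are determined in \ref{prop:moduli}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
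\begin{tabular}{l|c|c|l}
pair & $\Delta^2$ & $\rho(X)$ & singularities of $V$\\ \hline
$X_3$ & $3$ & $1$ & none\\
$X_3(q)$ & $2$ & $2$ & $[2,5]$ if $q=p_3$, otherwise none\\
$X_3(q+q')$, \ $q'\neq\tau^{\pm1}(q)$ & $1$ & $2$ or $3$ & none, or one of $A_1$, $[2,5]$, $[2,3,4]$\\
$X_3(\frac73p_3)$ & $2/3$ & $2$ & $[2,3,3,2]$\\
$X_3'$ & $1$ & $1$ & $A_2$\\
$X_3'(\frac13p_3)$ & $2/3$ & $2$ & $A_2+[3]$\\
$X_3'(\frac13p_3+\frac13p_3')$ & $1/3$ & $3$ & $A_2+[3]+[3]$\\ \hline
$X_4$ & $2$ & $1$ & none\\
$X_4(q)$, \ $q\neq q_0$ & $1$ & $2$ & $[4]$ if $q=p_2$, $[2,2,6]$ if $q=p_4$, otherwise none\\
$X_4(\frac32p_4)$ & $1/2$ & $2$ & $[2,2,4,2,2]$\\
$X_4'$ & $1$ & $1$ & $A_1$\\
$X_4'(\frac12p_4)$ & $1/2$ & $2$ & $A_1+[2,3,2]$\\ \hline
$X_6$ & $1$ & $1$ & none\\
$X_6(\frac13p_3)$ & $2/3$ & $2$ & $[3]$\\
$X_6(\frac23p_6)$ & $1/3$ & $2$ & $[2,2,2,3,2,2,2]$
\end{tabular}
\medskip
\caption{Pairs of type (Y)}\label{tab}
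\end{table}

The main theorem of \cite{Pal1} is the singular case of equality in the following corollary.

\begin{corollary}\label{cor:chi}
Every singular point of an exceptional surface $S'$ is cyclic or Du Val, and $\chi(S')\geq1$. Equality holds exactly for the five surfaces $X-\Delta$ with $X=X_3,X_4,X_6,X_3',X_4'$.
\end{corollary}

Both statements are false in characteristics $2$, $3$ and $5$, see \ref{prop:sharp}. We do not classify the additional surfaces which occur there.

The proof goes as follows. In section~\ref{s:basic} we reduce the problem to ample Calabi--Yau pairs. Negative Kodaira dimension is excluded there by a theorem of Palka and Pe{\l}ka \cite{PP}, and the lines in $S'-V$ are a singular version of the half-point attachments of \cite{Fuj}. Section~\ref{s:genus one} gives the conditions (E) and (N). Nodal pairs of rank one are listed in \cite{PP}, and the related question of which of them are of cluster type is studied in \cite{MY}. In section~\ref{s:rational} we write a pair with rational boundary as a cyclic quotient of a pair with elliptic boundary. The Lefschetz formula on the cover then replaces the Bogomolov--Miyaoka--Yau inequality and the analysis of rulings in \cite{Pal1}. (Pairs of rank one also fall under Lacini's classification \cite{Lac}, which we do not use directly.) In section~\ref{s:constructions} we construct the pairs of rank one and decide which of their blowups are ample and have no ruling.

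\tableofcontents

\section{Preliminaries}

We use the terminology of \cite[\S2]{Pal1} for snc-divisors and rulings. For del Pezzo surfaces see \cite{Dem,Dol}.

\subsection{Pairs}

We write $[a_1,\dots,a_s]$ for a chain of smooth rational curves with self-intersections $-a_1,\dots,-a_s$. It is \emph{admissible} if all $a_j\geq2$. The determinant of minus the intersection matrix of a divisor $T$ is $d(T)$. A singular point is \emph{cyclic of type $T$} if it is resolved by an admissible chain $T$. The Euler characteristic $\chi$ is computed in $\ell$-adic cohomology.

Let $(X,\Delta)$ be a Calabi--Yau pair. We recall some facts from \cite[\S3.3]{Kol}. The surface $X$ is $\Q$-factorial with rational singularities, and $\Delta$ is smooth away from the corners. On the minimal resolution $\wt X$, the preimage of a point $p\in\Delta\cap\Sing X$ is an admissible twig $T_p$ attached to the proper transform of $\Delta$. Put $r_p=d(T_p)$, and $r_p=1$ for the other points of $\Delta$. The local class group at $p$ is killed by $r_p$. In the pullback of $K_X+\Delta$, the component of $T_p$ meeting $\Delta$ has coefficient $1-1/r_p$. So $j(K_X+\Delta)$ is Cartier at $p$ if and only if $r_p$ divides $j$, and for each component $\Gamma$ of $\Delta$ adjunction gives
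\begin{equation}\label{eq:adj}
2p_a(\Gamma)-2+\Gamma\cdot(\Delta-\Gamma)+\sum_{p\in\Gamma}\Big(1-\frac1{r_p}\Big)=0.
\end{equation}

We denote by $a(\Gamma)\geq0$ the log discrepancy of a prime divisor $\Gamma$ over $X$. The volume form has order $n(a(\Gamma)-1)$ along $\Gamma$. Blowing up a corner and taking the reduced preimage of $\Delta$ gives again a Calabi--Yau pair. The exceptional divisors with $a(\Gamma)=0$ are exactly those produced by sequences of such \emph{corner blowups}.

A \emph{fibration} is a morphism $f$ onto a smooth curve with $f_*\cO=\cO$. Its general fiber $F$ is integral, so $f$ is a $\PP^1$-ruling as soon as $K\cdot F<0$.

\begin{lemma}\label{lem:contract}
Let $(X,\Delta)$ be a Calabi--Yau pair.
\begin{enumerate}[\rm(i)]
\item A curve $L\not\subseteq\Delta$ with $L^2<0<L\cdot\Delta$ contains no corner and can be contracted. The image is a Calabi--Yau pair with the same log discrepancies.
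\item If the pair is ample and $X$ has no $\PP^1$-ruling, then a sequence of such contractions leads to an ample pair $(X_0,\Delta_0)$ with $\rho(X_0)=1$. The morphism $X\to X_0$ is an isomorphism over $X_0-\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The proper transform $\wt L\subseteq\wt X$ satisfies $\wt L^2<0$ and $K_{\wt X}\cdot\wt L\leq K_X\cdot L<0$. So it is a $(-1)$-curve and $L\cdot\Delta\leq1$, whence $L$ contains no corner. The curve $L$ spans a $K_X$-negative extremal ray, and its contraction is crepant for $K_X+\Delta$.

(ii) Run the minimal model program for $K_X\equiv-\Delta$. It cannot end with a fibration. At each step the boundary is ample, so it meets the contracted curve and differs from it.
\end{proof}

\subsection{Rulings}

We call a Calabi--Yau pair \emph{ruled} if, after some sequence of corner blowups, the surface has a $\PP^1$-ruling. Any two such sequences are dominated by a third one, so a pair is ruled if and only if its corner blowup is.

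\begin{lemma}\label{lem:E6}
Let $F$ be a fiber of a $\PP^1$-ruling of a smooth projective rational surface $W$. Then $F^\perp\subseteq\Pic W$ contains no copy of the negative definite lattice $E_6$.
\end{lemma}

\begin{proof}
Contracting $W$ to a Hirzebruch surface we see that $F^\perp/\Z F$ is $\Z^m$ with the form $-\sum x_j^2$. A copy of $E_6$ would embed into it. The vectors of square $-2$ in $\Z^m$ form the system $D_m$, and all its irreducible subsystems are of type $A$ or $D$.
\end{proof}

A \emph{conic class} is a Cartier divisor class $f$ with $f^2=0$ and $K\cdot f=-2$. The next lemma is well known.

\begin{lemma}\label{lem:conic}
Let $X$ be a Du Val del Pezzo surface. A conic class $f\in\Pic\wt X$ orthogonal to all $(-2)$-curves is the class of a fiber of a $\PP^1$-ruling of $X$.
\end{lemma}

\begin{proof}
By Riemann--Roch $h^0(f)\geq2$. Suppose $f\cdot L=-m<0$ for a curve $L$. Then $L$ is a $(-1)$-curve, so $(f-L)^2=2m-1$ and $-K\cdot(f-L)=1$. The Hodge index theorem forces $f-L\equiv-K$, and then $f\cdot L=0$, a contradiction. Thus $f$ is nef. The moving part of $|f|$ is orthogonal to $f$, hence proportional to it, and it defines the required ruling.
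\end{proof}

\subsection{Other useful results}

We use the cone and contraction theorems for log surfaces and the following three results.

\begin{proposition}[\cite{Fno,Tan}]\label{prop:mmp}
For a smooth pair $(W,T)$ there is a birational morphism $\varphi\colon W\to X$ such that $(X,\Delta=\varphi_*T)$ is dlt and $K_W+T-\varphi^*(K_X+\Delta)$ is effective with support $\Exc\varphi$. Moreover, either $K_X+\Delta$ is semiample, or it is negative on the fibers of a fibration of $X$, or $\rho(X)=1$ and $-(K_X+\Delta)$ is ample.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2]{PP}}]\label{prop:PP}
Let $X\not\cong\PP^2$ be a normal projective surface with $\rho(X)=1$, and let $\Delta\neq0$ be a reduced divisor with $-(K_X+\Delta)$ ample. On the minimal log resolution let $T$ be the sum of the proper transform of $\Delta$ and of all exceptional curves. Then this resolution has a $\PP^1$-ruling with $F\cdot T\leq2$.
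\end{proposition}

\begin{proposition}[Kawamata--Viehweg vanishing; {\cite[Theorem 1.1]{ABL}} in positive characteristic]\label{prop:KV}
Let $X$ be a klt projective surface with $-K_X$ ample, and let $M$ be a Weil divisor with $M-K_X$ ample. Then $H^1(X,\cO_X(M))=0$.
\end{proposition}

Taking $M=0$ we see that the surface underlying an ample Calabi--Yau pair is rational.

\section{Basic properties of $S'$}\label{s:basic}

Let $S'$ be an exceptional surface. Let $S\to S'$ be the resolution with snc-minimal exceptional divisor $\E$, and let $(\ov S,D)$ be a smooth completion of $S$. Since $S'$ is affine, $D$ is connected, it supports a divisor of positive self-intersection, and it meets every curve not contained in $\E$. Let $\varphi\colon(\ov S,D+\E)\to(X,\Delta)$ be as in \ref{prop:mmp}. Then $\varphi_*D$ also supports a divisor of positive self-intersection. In particular $\Delta\neq0$.

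\begin{lemma}\label{lem:CY}
The pair $(X,\Delta)$ is a non-ruled Calabi--Yau pair, and $\varphi$ is an isomorphism over its corners.
\end{lemma}

\begin{proof}
Suppose $X$ has a fibration with $(K_X+\Delta)\cdot F\leq0$. A general fiber avoids $\varphi(\Exc\varphi)$, so $F\cdot\Delta=F\cdot(D+\E)\geq1$. Then $K_X\cdot F<0$, hence $F\cong\PP^1$ and $F\cdot(D+\E)\leq2$. This is impossible, as $S'$ is exceptional.

Suppose $\rho(X)=1$ and $-(K_X+\Delta)$ is ample. If $X\cong\PP^2$, the lines through a general point of $\Delta$ give an $\A^1$- or $\A^1_*$-ruling of $S_0$. Otherwise \ref{prop:PP} gives one, because $\varphi$ factors through $\wt X$, which is the minimal log resolution.

So $K_X+\Delta$ is semiample, and it does not define a fibration. Since $\ovk(S_0)\leq1$, it is numerically trivial. Every divisor centered in $\varphi(\Exc\varphi)$ has positive log discrepancy by \ref{prop:mmp}, so this set contains no corner. Hence corner blowups can be made on $X$ and on $\ov S$ simultaneously, and the first paragraph shows that the pair is not ruled.
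\end{proof}

\begin{lemma}\label{lem:connected}
The morphism $\varphi$ contracts $\E$. Hence $\Delta=\varphi(D)$ is connected and meets every curve on $X$.
\end{lemma}

\begin{proof}
By \ref{lem:CY} the divisors $\Delta_1=\varphi_*D$ and $\Delta_2=\varphi_*\E$ are disjoint. Since $D$ is connected, $\varphi(D)=\Delta_1$, so $\Delta_1$ meets every curve not contained in $\Delta_2$. Suppose $\Delta_2\neq0$. By the Hodge index theorem $\Delta_2$ is negative definite, so $\rho(X)>1$ and $\Delta_2$ supports an effective divisor $A$ which is negative on all its components. For small $\epsilon>0$ the divisor $K_X+\Delta-\epsilon A\equiv-\epsilon A$ is not nef, so we can contract an extremal ray on which $A$ is positive. The contraction is not a fibration, as it would be a $\PP^1$-ruling. So it contracts a curve $L$ with $L\cdot A>0$. This curve is not contained in $\Delta$ and meets both $\Delta_1$ and $\Delta_2$. By \ref{lem:contract}(i) the new pair is plt at the image of $L$. But its boundary is singular there, a contradiction.
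\end{proof}

\begin{lemma}\label{lem:lines}
The surface $V=X-\Delta$ is an open subset of $S'$. Its complement is a disjoint union of affine lines along which the volume form vanishes. Each line contains at most one singular point of $S'$, and such a point is cyclic.
\end{lemma}

\begin{proof}
A curve in $\Exc\varphi$ which is not in $\E$ meets $D$, so it is mapped into $\Delta$. Thus over $V$ the morphism $\varphi$ contracts exactly some connected components of $\E$. Hence $V$ is the complement in $S'$ of the images of the curves $L\subseteq\Exc\varphi$ not contained in $D+\E$. For these $a(L)>1$ by \ref{prop:mmp}.

Fix such an $L$ and put $x=\varphi(L)$. The point $x$ is not a corner. Let $B\subseteq D$ be the proper transform of the component of $\Delta$ through $x$. Then $B+\varphi^{-1}(x)$ is an snc-divisor whose dual graph is a tree, and we take $B$ as its root. The components of $D$ in it form a connected subtree containing $B$. So $L\cong\PP^1$ meets $D$ exactly once. The curves lying behind $L$ are disjoint from $D$, hence belong to $\E$. In particular, distinct curves $L$ have disjoint images in $S'$.

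Factor $\ov S\to\wt X$ into blowdowns. The image of our tree remains an snc-divisor at each step and ends as a chain. Let $\Gamma$ be $L$ or a curve behind $L$. No curve behind $\Gamma$ is contracted as long as $\Gamma$ is present, because the first one would be a non-branching $(-1)$-curve of $\E$. At the moment when $\Gamma$ is contracted, or at the end if it survives, it has at most two neighbors, and one of them lies towards $B$. So $\Gamma$ has at most one neighbor behind it. Therefore the curves behind $L$ form an admissible chain, possibly empty, which $L$ meets in a tip. The fundamental cycle of a chain is reduced, so the image of $L-D$ in $S'$ is smooth.
\end{proof}

\begin{lemma}\label{lem:ample}
The pair $(X,\Delta)$ is obtained from an ample Calabi--Yau pair by corner blowups.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, if $\Delta$ is reducible then its components are smooth and rational, and there are two possibilities. Either $\Delta$ is a cycle in the smooth locus of $X$, or it is a chain in which each of the two tips contains two points of type $A_1$ and there are no other singular points. As long as possible, contract $(-1)$-curves in $\Delta$ which meet the rest of $\Delta$ twice. These contractions are inverse to corner blowups.

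Suppose the resulting $\Delta$ is still reducible. We argue on $\wt X$, as in \cite[4.3]{Pal1}. If a component which is not a tip has non-negative self-intersection, then corner blowups turn it into a $0$-curve. If a tip $B$ has $B^2\geq-1$, then corner blowups give $B^2=-1$, and $T_1+2B+T_2$ is a fiber, where $T_1,T_2$ are the two $(-2)$-twigs meeting $B$. In both cases we get a $\PP^1$-ruling for which the exceptional curves of $\wt X\to X$ are vertical. This contradicts \ref{lem:CY}. Therefore all components of the preimage of $\Delta$ have self-intersection at most $-2$. Its dual graph is an extended Dynkin diagram of type $A$ or $D$, so it is negative semidefinite, a contradiction.

Thus $\Delta$ is irreducible and $\Delta^2>0$. It is ample by \ref{lem:connected} and the Nakai criterion.
\end{proof}

\begin{proposition}\label{prop:reduction}
A normal affine surface $S'$ is exceptional if and only if it is an extension of $V=X-\Delta$ for a non-ruled ample Calabi--Yau pair $(X,\Delta)$. In this case $\ovk(S_0)=0$ and the subset $V$ is unique.
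\end{proposition}

\begin{proof}
One implication has just been proved. Conversely, let $S'$ be such an extension, let $\omega$ be the volume form and let $(W,T)$ be any smooth completion of $S_0$. The divisor $N=T+\frac1n\operatorname{div}\omega$ is $\Q$-linearly equivalent to $K_W+T$. A curve $\Gamma$ has coefficient $a(\Gamma)$ in $N$ if $\Gamma\subseteq T$, and $a(\Gamma)-1$ otherwise. So $N$ is effective, and it contains every curve on $W$ which is exceptional over $X$ and has $a(\Gamma)>0$.

A logarithmic $mn$-canonical form on $S_0$ equals $h\omega^m$ for a function $h$ without poles on $X$, that is, for a constant. Hence $\ovk(S_0)=0$. Since $V$ is affine, $S'-V$ has pure codimension one. So it is the closure of the zero locus of any nonzero logarithmic pluricanonical form on $S_0$, and $V$ is unique.

Suppose $W$ has a $\PP^1$-ruling with $F\cdot T\leq2$. Then $F\cdot N\leq0$, so $N$ is vertical. Thus each horizontal curve on $W$ which is exceptional over $X$ has $a=0$. Extract these finitely many curves by corner blowups $X^+\to X$. On a common resolution of $W$ and $X^+$ all curves exceptional over $X^+$ are vertical. So the ruling descends to $X^+$, a contradiction.
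\end{proof}

It remains to find the non-ruled ample pairs. By \eqref{eq:adj} the boundary of an ample pair has arithmetic genus one or zero.

\section{Boundaries of genus one}\label{s:genus one}

\begin{proposition}\label{prop:genus one}
Let $(X,\Delta)$ be an ample Calabi--Yau pair with $p_a(\Delta)=1$. Then $X$ is a Du Val del Pezzo surface and $\Delta$ is a smooth or nodal anticanonical curve in its smooth locus. The pair is non-ruled if and only if it is of type {\rm(E)} or {\rm(N)}.
\end{proposition}

\begin{proof}
By \eqref{eq:adj} $\Delta$ lies in the smooth locus. Write the pullback of $K_X+\Delta$ as $K_{\wt X}+\Delta+A$, where $A$ is effective and exceptional. As $\wt X$ is rational, Riemann--Roch gives $|K_{\wt X}+\Delta|\neq\emptyset$. Hence $A=0$ and $K_{\wt X}+\Delta\sim0$, which proves the first assertion. Put $d=\Delta^2$.

Assume $\Delta$ is smooth. Then there are no corners, so by \ref{lem:conic} the pair is ruled if and only if some conic class is orthogonal to $R(X)$. For $d\geq8$ this fails exactly for the plane and the quadric cone. Let $d\leq7$. The roots orthogonal to a conic class form a subsystem $D_{8-d}$ of the root system of $\wt X$. A subsystem cut out by a linear subspace is parabolic, that is, conjugate under the Weyl group to one spanned by a subdiagram \cite[VI.1.7, Proposition 24]{Bou}. So $R(X)$ is parabolic, and if it lies in $D_{8-d}$ then its diagram is a subdiagram of $D_{8-d}$.

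For the converse we use the lists of parabolic subsystems \cite[\S2.3 and Appendix A]{GP}. In the root system of $\wt X$ isomorphic parabolic subsystems are conjugate, with the following exceptions: $A_1$ for $d=6$; $2A_1$ and $A_3$ for $d=4$; $3A_1$, $A_3+A_1$ and $A_5$ for $d=2$. Each of these types gives two conjugacy classes, and both occur in $D_{8-d}$. So if the diagram of $R(X)$ is a subdiagram of $D_{8-d}$, then $R(X)$ lies in a conjugate of $D_{8-d}$. The Weyl group permutes the conic classes, so the pair is ruled.

Assume $\Delta$ is nodal. If $R(X)$ has a component of type $E$, then it contains $E_6$. A fiber of a ruling of a corner blowup of $X$ would be orthogonal to $R(X)$, which contradicts \ref{lem:E6}. Suppose now that $R(X)$ has no such component. To show that the pair is ruled, we may assume that $X$ itself has no $\PP^1$-ruling. Let $(X_0,\Delta_0)$ be as in \ref{lem:contract}(ii). Then $\Delta_0$ is nodal, so $X_0$ is a Du Val del Pezzo surface, and $X\to X_0$ is an isomorphism over $\Sing X_0$. Hence $R(X)$ contains $R(X_0)$, which is the whole root system of $\wt X_0$ because $\rho(X_0)=1$. It follows that $\Delta_0^2\geq4$. Blowing up the node lowers $\Delta_0^2$ by four, and further corner blowups turn $\Delta_0$ into a $0$-curve. So $(X_0,\Delta_0)$ is ruled. As $X\to X_0$ is an isomorphism over the node, $(X,\Delta)$ is ruled too.
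\end{proof}

\begin{remark}
Comparing subdiagrams, one finds that for $X\not\cong\PP^2$ the condition in (E) holds exactly for the following systems $R(X)$.
\begin{center}
\begin{tabular}{c|l}
$d$ & $R(X)$\\ \hline
$8,7$ & $A_1$\\
$6$ & $A_2$, $A_2+A_1$\\
$5$ & $A_2+A_1$, $A_4$\\
$4$ & $A_2+A_1$, $A_2+2A_1$, $A_3+A_1$, $A_4$, $D_5$\\
$3$ & $2A_2$, $2A_2+A_1$, $A_4+A_1$, $A_5$, $E_6$\\
$2$ & $A_2+3A_1$, $2A_2+A_1$, $A_4+A_1$, those of rank $\geq6$ other than $D_6$\\
$1$ & $2A_2+A_1$, $2A_2+2A_1$, $A_3+A_2+A_1$, $A_4+A_2$, $A_5+A_1$, $E_6$,\\
 & those of rank $\geq7$ other than $D_7$
\end{tabular}
\end{center}
\end{remark}

\section{Rational boundaries}\label{s:rational}

In this section $(X,\Delta)$ is an ample Calabi--Yau pair with $\Delta\cong\PP^1$, and $V=X-\Delta$. The pair is plt. By \eqref{eq:adj} the numbers $r_p>1$ form one of the sequences
$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).$$

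\begin{lemma}\label{lem:cover}
The index $n$ equals $2,3,4,6$ respectively. There is a Du Val del Pezzo surface $Y$ of degree $n\Delta^2$ with a smooth anticanonical curve $C$ in its smooth locus, such that $(X,\Delta)=(Y,C)/G$. Here $G$ is cyclic of order $n$, acts freely in codimension one, and acts faithfully on $H^0(K_Y+C)$. The stabilizer of a point over $p\in\Delta$ has order $r_p$.
\end{lemma}

\begin{proof}
Let $m$ be the least common multiple of the $r_p$. We know that $m$ divides $n$. The divisor $M=m(K_X+\Delta)$ is Cartier along $\Delta$ and has degree zero on it, so we have an exact sequence
$$0\to\cO_X(M-\Delta)\to\cO_X(M)\to\cO_\Delta\to0.$$
By Serre duality $h^1(M-\Delta)=h^1(K_X+\Delta-M)$, and this vanishes by \ref{prop:KV}. So $M$ has a nonzero section. Since $M\equiv0$, we get $M\sim0$ and $m=n$.

Let $\pi\colon Y\to X$ be the cyclic cover defined by $K_X+\Delta$, and let $C=\pi^{-1}(\Delta)$. The cover is \'etale in codimension one, $K_Y+C\sim0$, and $(Y,C)$ is plt by \cite[2.43]{Kol}. The curve $C$ is smooth and ample, hence irreducible. As $K_Y+C$ is Cartier, $Y$ is smooth along $C$ and $C$ is elliptic. Now \ref{prop:genus one} applies to $(Y,C)$. The action on $H^0(K_Y+C)$ is faithful, for otherwise the index would be smaller than $n$. The last assertion holds because $p$ is the quotient of a smooth point by its stabilizer, which contains no pseudoreflections.
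\end{proof}

We call $(Y,C)$ the \emph{canonical cover}. Conversely, for any $(Y,C,G)$ as in the lemma the quotient is an ample Calabi--Yau pair of index $n$ with rational boundary, again by \cite[2.43]{Kol}.

\begin{proposition}\label{prop:rank one}
Assume $\rho(X)=1$. Then $G$ acts freely on $Y-C$, all twigs $T_p$ consist of $(-2)$-curves, and $(n,\Delta^2,\Sing V)$ is one of
$$(3,3,\emptyset),\quad(4,2,\emptyset),\quad(6,1,\emptyset),\quad(3,1,A_2),\quad(4,1,A_1).$$
\end{proposition}

\begin{proof}
The surface $Y$ is rational and has rational singularities, so its odd cohomology vanishes and $H^2(Y,\Q_\ell)\cong\Pic Y\otimes\Q_\ell$. By the Lefschetz formula for automorphisms of order prime to the characteristic \cite[3.2]{DL}, an element $g\neq1$ of $G$ has exactly $2+\operatorname{tr}(g\mid\Pic Y\otimes\Q)$ fixed points. If it has order $2,3,4,6$, then respectively $4,3,2,1$ of them lie on $C$.

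Let $f_j\geq0$ be the number of points of $Y-C$ fixed by an element of order $j$. Let $m_j$ be the multiplicity of the $j$-th cyclotomic polynomial in the characteristic polynomial of a generator of $G$ on $\Pic Y\otimes\Q$. We have $m_1=\rho(X)=1$, so the formula reads:
\begin{align*}
n=2:\quad& f_2=-1-m_2;\\
n=3:\quad& f_3=-m_3;\\
n=4:\quad& f_4=1-m_2,\quad f_2=-1+m_2-2m_4;\\
n=6:\quad& f_6=2-m_2-m_3+m_6,\quad f_3=m_2-m_3-m_6,\quad f_2=-1-m_2+2m_3-2m_6.
\end{align*}
The case $n=2$ is impossible. For $n=4$ we have $f_4+f_2=-2m_4$, and for $n=6$ we have $f_6+3f_3+2f_2=-6m_6$. So in all cases every $f_j$ vanishes. Thus $G$ acts freely on $Y-C$, and $V$ has only Du Val singularities.

An admissible chain with discriminant $r\in\{2,3,4,6\}$ is either $[r]$ or a $(-2)$-chain. Let $I$ be the set of those of the three points $p$ for which $T_p=[r_p]$, and let $B\subseteq\wt X$ be the proper transform of $\Delta$. Then
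$$\Delta^2=B^2+\sum_{p\in I}\frac1{r_p}+\sum_{p\notin I}\Big(1-\frac1{r_p}\Big),\qquad K_{\wt X}^2=\Delta^2-\sum_{p\in I}\frac{(r_p-2)^2}{r_p}.$$
The three numbers $1/r_p$ add up to $1$, so these equalities give $\sum_{p\in I}2/r_p\in\Z$. Hence either all twigs are $(-2)$-chains, or all of them are irreducible.

In the second case $K_{\wt X}+B+\sum(1-1/r_p)T_p\equiv0$, so the integral divisor $A=K_{\wt X}+B+\sum T_p$ is numerically equivalent to $\sum T_p/r_p$. We compute $A^2=-1$ and $K_{\wt X}\cdot A=1$, so $\chi(\cO(-A))=1$. However, $h^0(-A)=0$. Also $h^2(-A)=h^0(K_{\wt X}+A)=0$, because $K_{\wt X}+A$ is negative on the pullback of $\Delta$. This is a contradiction.

Thus $X$ is a Du Val del Pezzo surface of rank one and degree $\delta=\Delta^2$, so $\wt X$ has $9-\delta$ exceptional curves. The twigs account for $6$, $7$, $8$ of them for $n=3,4,6$ respectively. For $n=4,6$ this leaves only the listed cases. The exceptional curves and $K_{\wt X}$ span a sublattice of finite index in the unimodular lattice $\Pic\wt X$, so $\delta$ times the discriminant of the exceptional divisor is a square. For $n=3$ this excludes the remaining triples $(3,2,A_1)$ and $(3,1,2A_1)$, both of which give $108$.
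\end{proof}

\section{Constructions}\label{s:constructions}

Let $\zeta$ and $i$ be primitive roots of unity of orders $3$ and $4$.

\begin{construction}\label{con:five}
We define five pairs as quotients $(Y,C)/\langle g\rangle$, where $C=\{f=0\}$. In the last three rows $Y$ is the toric surface given by the Newton polygon of $f$, on the torus with coordinates $x,y$ and $z=(xy)^{-1}$.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
 & $Y$ & $g$ & $f$\\ \hline
$X_3$ & $\PP^2$ & $[x:\zeta y:\zeta^2z]$ & $x^2y+y^2z+z^2x$\\
$X_4$ & $\PP^1\times\PP^1$ & $(y,-x)$ & $x+iy+xy(x-iy)$\\
$X_6$ & smooth sextic & $(z^{-1},x^{-1},y^{-1})$ & $x-x^{-1}+\zeta(y-y^{-1})+\zeta^2(z-z^{-1})$\\
$X_3'$ & cubic with $3A_2$ & $(y,z,x)$ & $x+\zeta y+\zeta^2z$\\
$X_4'$ & quartic with $4A_1$ & $(y,x^{-1})$ & $x-x^{-1}+i(y-y^{-1})$
\end{tabular}
\end{center}
In the toric cases $C$ meets each of the $n$ boundary lines once, transversally, at a smooth point of $Y$. For $X_3$ and $X_3'$ the curve $C$ is a smooth plane cubic. For $X_4$, $X_6$ and $X_4'$, after clearing denominators, $f$ has bidegree $(2,2)$. Its discriminants with respect to $y$ are
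$$x^4+6ix^2-1,\qquad x^4-4x^3-6x^2-4x+1,\qquad x^4-6x^2+1.$$
They have no multiple roots, so $C$ is smooth here too.

In each row the nontrivial powers of $g$ have finitely many fixed points, and the invariant part of $\Pic Y$ has rank one. Moreover, $g$ preserves the standard two-form and multiplies $f$ by a primitive $n$-th root of unity, so it acts faithfully on $H^0(K_Y+C)$. Thus we obtain ample Calabi--Yau pairs of rank one. Their invariants are those of \ref{prop:rank one}, in the same order.

The following automorphisms commute with $g$, preserve $C$ and permute the fixed points of $g$ cyclically: $[y:z:x]$ for $X_3$, $(i/x,i/y)$ for $X_4$, $(\zeta x,\zeta y,\zeta z)$ for $X_3'$, and $(-x,-y)$ for $X_4'$. So $\tau$ and $\iota$ are induced by automorphisms of the pairs.
\end{construction}

\begin{lemma}\label{lem:five}
Every ample Calabi--Yau pair with $\rho(X)=1$ and $\Delta\cong\PP^1$ is isomorphic to one of these five.
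\end{lemma}

\begin{proof}
We go through the cases of \ref{prop:rank one}. Let $g$ generate $G$. The curve $C$ contains all fixed points of the nontrivial powers of $g$.

If $(n,\Delta^2)=(3,3)$, then $Y=\PP^2$. Since $g$ has isolated fixed points, it is as in the table. Up to a transposition of coordinates, an irreducible invariant cubic through the three fixed points is a combination of $x^2y$, $y^2z$, $z^2x$ with nonzero coefficients. Rescaling the coordinates makes the coefficients equal.

If $(n,\Delta^2)=(4,2)$, then $Y$ is smooth of degree $8$ and $g$ acts nontrivially on $\Pic Y$. So $Y=\PP^1\times\PP^1$ and $g$ exchanges the factors. In suitable coordinates $g(x,y)=(y,-x)$. An irreducible invariant anticanonical curve through the four fixed points of $g^2$ has equation $\alpha(x\pm iy)+\beta xy(x\mp iy)=0$ with $\alpha\beta\neq0$. The maps $(x,y)\mapsto(\lambda x,\pm\lambda y)$ normalize $G$ and bring this equation to the one in the table.

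In the other cases $Y$ is a smooth sextic, a cubic with $3A_2$ or a quartic with $4A_1$. The configuration of negative curves on its minimal resolution depends only on the root data, and it is an anticanonical cycle \cite[\S\S8.4, 8.6, 9.2]{Dol}. This cycle contracts to the toric boundary of $\PP^2$ or $\PP^1\times\PP^1$. So $Y$ is the toric surface of the table and its $n$ lines form the toric boundary. In particular $g$ preserves the torus. It acts on the polygon as a rotation of order $n$. For $n=3,4$ this holds because $G$ permutes the singular points transitively. For $n=6$ it holds because no other symmetry of the hexagon has invariant Picard rank one.

A rotation does not have $1$ as an eigenvalue, so $g$ has a fixed point in the torus. Taking it as the unit we make $g$ monomial. The space $H^0(-K_Y)$ is spanned by $1$ and by the $n$ monomials at the vertices, which $g$ permutes cyclically. By \ref{lem:cover} the equation of $C$ is an eigenvector whose eigenvalue is a primitive $n$-th root of unity. Up to scalars there are two such eigenvectors, and a reflection of the polygon exchanges them.
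\end{proof}

\begin{construction}\label{con:blowup}
Let $(X,\Delta)$ be one of the five pairs, $\delta=\Delta^2$, and let $\pi\colon(Y,C)\to(X,\Delta)$ be its canonical cover. Let $Z=\sum z_p\,p$ be an effective $\Q$-divisor on $\Delta$ such that all $m_p=r_pz_p$ are integers. Then $\pi^*Z$ is an invariant divisor on $C$. Let $Y(Z)$ be the blowup of $Y$ along the subscheme $\pi^*Z\subseteq C$, and put $X(Z)=Y(Z)/G$. We keep the letters $C$ and $\Delta$ for the proper transforms.

Over a point $p$ with $r=r_p$ and $m=m_p>0$ choose local coordinates with $C=\{v=0\}$, in which the stabilizer acts by $(u,v)\mapsto(\xi u,\xi^{-1}v)$, $\xi^r=1$. The blowup of the ideal $(u^m,v)$ is smooth along $C$ and crepant for $K_Y+C$. Its other chart is $\{vw=u^m\}$, where $w$ has weight $m+1$. Hence $G$ acts on $Y(Z)$ freely in codimension one if and only if $\gcd(m_p+1,r_p)=1$ for all $p$. Explicitly, this means that
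\begin{equation}\label{eq:allowed}
z_p\in\Z,\quad\text{or the fractional part of $z_p$ is $\tfrac13$, $\tfrac12$, $\tfrac23$ and $r_p=3,4,6$ respectively.}
\end{equation}
We call $Z$ \emph{allowed} if \eqref{eq:allowed} holds and $\deg Z<\delta$. Then $(X(Z),\Delta)$ is a plt Calabi--Yau pair with $\Delta^2=\delta-\deg Z>0$. The intersection form on $\Pic X(Z)\otimes\Q$ is diagonal, with entries $\delta$ and $-z_p$ for $p$ in the support of $Z$. Substituting $v=s^m$, $w=t^m$, $u=st$, we see that the origin of the second chart gives a cyclic quotient point of type
\begin{equation}\label{eq:sing}
\tfrac1{mr}(1,-m-1)
\end{equation}
on $X(Z)-\Delta$. There are no other new singular points off $\Delta$.
\end{construction}

\begin{proposition}\label{prop:table}
The non-ruled ample Calabi--Yau pairs with $\Delta\cong\PP^1$ are exactly the pairs in Table~\ref{tab}.
\end{proposition}

\begin{proof}
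These pairs have no corners, so such a pair is ruled if and only if the surface itself has a $\PP^1$-ruling.

\begin{claim}\label{cl:1}
A non-ruled ample pair $(X,\Delta)$ with $\Delta\cong\PP^1$ is isomorphic to $X_0(Z)$, where $X_0$ is one of the five pairs and $Z$ is allowed.
\end{claim}

Take $X\to X_0$ as in \ref{lem:contract}(ii) and apply \ref{lem:five}. The two pairs have the same volume form, so we get an equivariant birational morphism $Y\to Y_0$ of canonical covers. It is an isomorphism over $Y_0-C$. The curves contracted by the induced morphism of minimal resolutions have log discrepancy $1$. So this morphism is a sequence of blowups with centers on the proper transforms of $C$. If $m$ of them lie over a given point, they produce a chain $[2,\dots,2,1]$ of length $m$, and exactly its $(-2)$-curves are contracted in $Y$. This is the blowup of the ideal $(u^m,v)$. Hence $Y=Y_0(Z)$. The divisor $Z$ is allowed because $G$ acts freely in codimension one and $\Delta^2>0$.

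\begin{claim}\label{cl:2}
Up to an automorphism of $X_0$, the divisor $Z$ is as in Table~\ref{tab}, if we disregard the conditions $q'\neq\tau^{\pm1}(q)$ and $q\neq q_0$.
\end{claim}

For $X_3$ and $X_4$ let $H$ be the pullback to $Y$ of the class of a line and of the class of bidegree $(1,1)$ respectively. Let $e_p$ be the exceptional Cartier divisor on $Y$ over $p$, so that $e_p^2=K_Y\cdot e_p=-nz_p$. If $X_0=X_3$ and $z_p=\frac13$ or $z_p=\frac43$, then $H-e_p$, respectively $2H-e_p$, is an invariant conic class. If $X_0=X_4$ and $z_p=\frac12$, then so is $H-e_p$. By \ref{lem:conic} such a class gives an equivariant ruling of $Y$, hence a $\PP^1$-ruling of $X$. So these coefficients do not occur. By \eqref{eq:allowed} the remaining divisors of degree smaller than $\delta$ are those in the table. The choice of the points $p_r,p_r'$ is irrelevant by \ref{con:five}.

\begin{claim}\label{cl:3}
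For $Z$ as in Claim~\ref{cl:2} the surface $X_0(Z)$ has no $\PP^1$-ruling.
\end{claim}

For $Z=0$ this is clear. If $Z\neq0$ is integral, then $X_0$ is $X_3$ or $X_4$. A ruling would give an invariant conic class on $Y_0(Z)$, which is of the form $aH-\sum b_pe_p$ with $a,b_p\in\Z$. Its anticanonical degree is $n(a-\sum b_pz_p)$, and this is not $2$.

If $Z=zp$ is not integral, then $\delta z\in\{7,3,\frac13,\frac12,\frac23\}$ is not a square in $\Q$. So no nonzero rational class on $X_0(Z)$ has square zero. The same holds for $X_3'(\frac13p_3+\frac13p_3')$, because $3a^2=b^2+c^2$ has no nonzero rational solution.

\begin{claim}
If $Z$ as in Claim~\ref{cl:2} is not integral, then $\Delta$ is ample.
\end{claim}

The anticanonical curve $C$ is nef and big on $Y_0(Z)$. If it is not ample, pass to the anticanonical model and divide by $G$. We get an ample pair with the same $n$ and $\Delta^2$ and of smaller rank. It is non-ruled by Claim~\ref{cl:3}, so it is covered by Claims \ref{cl:1} and \ref{cl:2}. But among the rows with $\Delta^2\notin\Z$ the rank is determined by $n$ and $\Delta^2$, a contradiction.

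\begin{claim}\label{cl:5}
If $Z$ is integral, then $\Delta$ fails to be ample exactly for $X_3(q+\tau(q))$ and $X_4(q_0)$.
\end{claim}

Take a fixed point of $g$ as the origin of $C$, and let $s(A)\in C$ be the sum of a divisor class $A$ on $C$. For $y\in\pi^{-1}(q)$ we have $\pi^*q=\sum_jg^j(y)$, so $s(\pi^*q)=0$.

Ampleness fails if and only if the minimal resolution of $Y_0(Z)$ has a $(-2)$-curve which is not exceptional over $Y_0$. The image of such a curve cuts out a subdivisor of $\pi^*Z$ on $C$. By the list of roots, this image is a line or a conic if $Y_0=\PP^2$, and it has bidegree $(1,0)$, $(0,1)$ or $(1,1)$ if $Y_0=\PP^1\times\PP^1$. Conversely, the proper transform of a curve which cuts out a subdivisor of $\pi^*Z$ is disjoint from $C$.

Let $n=3$ and $\eta=s(H)$. The point $\eta$ is fixed by $g$, and it is nonzero because the coordinate points are not flexes of $C$. So it has order three, and we may assume that the translation by $\eta$ induces $\tau$. Conics are excluded since $2\eta\neq0$, and $\pi^*q$ is not cut out by a line since $\eta\neq0$. What remains is a line through two points of $\pi^*q$ and one point of $\pi^*q'$, or vice versa. If $y$ is the third point of $\pi^*q$ and $y'$ is the chosen point of $\pi^*q'$, the condition is $y'-y=\eta$. This can be satisfied if and only if $q'=\tau(q)$.

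Let $n=4$ and let $\eta$ be the sum of the class of bidegree $(1,0)$. Then $g(\eta)$ is the sum of the class of bidegree $(0,1)$, so $g(\eta)\neq\eta$. As $g^2=-1$ fixes $\eta$, we have $2\eta=0$. Thus $\theta=s(H)=\eta+g(\eta)$ is the nonzero fixed point of $g$, and the translation by $\theta$ induces $\iota$. Bidegree $(1,1)$ is excluded since $\theta\neq0$. The other two bidegrees occur if and only if $y+g(y)\in\{\eta,g(\eta)\}$ for some $y$ over $q$. As $1+g$ has degree two, this condition has four solutions $y\in C$. They satisfy $2y=(1-g)(1+g)y=\theta$. Hence they form one free orbit, and $y+\theta=-y$. So they lie over the fixed point of $\iota$ other than $p_2$, which is $q_0$.

\smallskip
The claims prove the proposition. The last column of the table follows from \eqref{eq:sing}.
\end{proof}

For a plt pair, $\Delta$ is the only divisor along which the volume form has a pole of order $n$. So by \ref{prop:reduction} the surface $V$ determines the valuation given by $\Delta$, hence the graded ring $\bigoplus_m H^0(m\Delta)$ and the pair. The next result therefore classifies the surfaces $V$ of type (Y) up to isomorphism.

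\begin{proposition}\label{prop:moduli}
Pairs from different rows of Table~\ref{tab} are not isomorphic. Moreover:
\begin{enumerate}[\rm(i)]
\item $X_3(q)\cong X_3(q')$ if and only if $q$ and $q'$ lie in one orbit of the group $S_3$ of automorphisms of $\Delta$ permuting the three special points.
\item $X_4(q)\cong X_4(q')$ if and only if $q'\in\{q,\iota(q)\}$.
\item The ample pairs $X_3(q+q')$ together with $X_3'$ are exactly the quotients of the cubics
$$x^3+y^3+z^3+tz(ax+by)+ct^3=0,\qquad(a,b,c)\neq0,$$
with $C=\{t=0\}$, by $g=[\zeta x:\zeta y:\zeta^2z:t]$. Two triples give isomorphic pairs if and only if they define the same point $[ab:a^3+b^3:c]\in\PP(2,3,3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rows are distinguished by $n$, $\Delta^2$ and $\Sing V$.

(i), (ii) The surface $X_n(q)$ has rank two, so it has at most two extremal contractions. Let $e_1,\dots,e_n$ be the total exceptional classes on the minimal resolution of its canonical cover. The class $\alpha=H-\sum e_j$ is an invariant root orthogonal to all $(-2)$-curves. So the reflection in $\alpha$ commutes with $G$ and preserves the nef cone. The image of $H$ defines the second contraction. Its target is again $X_n$ by \ref{lem:five}, and its exceptional classes are $e_j+\alpha$. In the notation of Claim~\ref{cl:5}, $s(\alpha)=\eta$ for $n=3$ and $s(\alpha)=\theta$ for $n=4$. So the second contraction is centered at $\tau(q)$, respectively $\iota(q)$. This shows that the conditions are necessary.

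Conversely, $\tau$ and $\iota$ are induced by automorphisms of $X_n$. For $n=3$ the reflection sends $H$ to $H+\alpha$, and $s(H+\alpha)=-\eta$. So an identification of the second target with $X_3$ conjugates $\tau$ to $\tau^{-1}$, that is, it acts on $\Delta$ as an odd permutation. This gives the other half of the orbit.

(iii) For these pairs $Y$ is a cubic surface and the three fixed points on $C$ are collinear. For $X_3'$ this is seen from the equations. For $X_3(q+q')$ it holds because both $-K_Y|_C$ and the divisor of fixed points have sum zero. So we can choose coordinates with $C=\{t=x^3+y^3+z^3=0\}$ and $g=[\lambda x:\lambda y:\mu z:t]$. The fixed points on $C$ give singularities of type $A_2$, hence $\mu=\lambda^2$, and we may take $\lambda=\zeta$. The equation of $Y$ is invariant, so it has the stated form.

Conversely, such a cubic is normal. If it is a cone, then the vertex is a fixed point off $C$, hence equals $[0:0:0:1]$, and this means $a=b=c=0$. So for $(a,b,c)\neq0$ it is Du Val, and the quotient is an ample pair with $n=3$ and $\Delta^2=1$. If the pair were ruled, there would be an invariant conic class $f$ on $Y$. Then $-K_Y-f$ would be represented by an invariant line which is a Cartier divisor, hence lies in the smooth locus. An invariant line contains two fixed points. But all smooth fixed points of $Y$ lie on the line $z=t=0$, which is not contained in $Y$. So the pair is non-ruled, and by \ref{prop:table} it is $X_3(q+q')$ or $X_3'$.

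An isomorphism of pairs lifts to a linear isomorphism of cubics which preserves $C$ and normalizes $G$. Comparing dimensions of eigenspaces, we see that it commutes with $g$. Such maps act on triples through the group generated by $(\lambda a,\lambda b,\lambda^3c)$ with $\lambda\neq0$, $(\zeta a,\zeta^2b,c)$ and $(b,a,c)$. The invariants of the last two maps are generated by $ab$, $a^3+b^3$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:chi}]
By \ref{prop:reduction} the exceptional surfaces are the extensions of $X-\Delta$ for non-ruled ample pairs, and $V$ is unique. These pairs are listed in \ref{prop:genus one} and \ref{prop:table}. The dimensions of the families are given by \ref{prop:moduli}, and $S'-V$ is described in \ref{lem:lines}. This proves the theorem and the assertion about singularities.

We have $\chi(X)=2+\rho(X)$. So $\chi(V)$ equals $\rho(X)+2$, $\rho(X)+1$ and $\rho(X)$ for types (E), (N) and (Y) respectively. Each line in $S'-V$ adds one to it. Hence $\chi(S')\geq1$, with equality if and only if $S'=V$ is of type (Y) and $\rho(X)=1$.
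\end{proof}

\begin{remark}
The number of lines in $S'-V$ and the cyclic singularities on them are arbitrary. Let $q\in\Delta$ be a smooth point of $X_3$, and let $L$ be the exceptional curve on $X_3(q)$. Make weighted blowups at distinct points of $L-\Delta$, each time with $L$ as a coordinate axis, and let $L'$ be the proper transform of $L$. For $m\gg0$ the divisor $m\Delta+L'$ is ample. The new exceptional curves have log discrepancy at least two, so the complement of $\Delta+L'$ is an extension of $X_3-\Delta$. The weights can be chosen to give any cyclic singularity on each line.
\end{remark}

Finally we show that the assumption on the characteristic cannot be weakened. The surfaces below are taken from \cite{PP}.

\begin{proposition}\label{prop:sharp}
Over an algebraically closed field of characteristic $2$, $3$ or $5$ there is an exceptional surface $S'$ with $\chi(S')=1$, $\ovk(S_0)=-\infty$ and two singular points.
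\end{proposition}

\begin{proof}
By \cite[Proposition 1.5, Table 1]{PP} there is a del Pezzo surface $X$ of rank one, with singularities $A_1+E_7$, $A_2+E_6$ or $2A_4$ respectively, whose smooth locus contains a cuspidal anticanonical curve $\Delta$. Put $S'=X-\Delta$. Then $\chi(S')=1$. As in \ref{prop:reduction}, a logarithmic pluricanonical form on $S_0$ is a constant multiple of a power of the two-form with divisor $-\Delta$. This two-form has a double pole along a divisor over the cusp, so $\ovk(S_0)=-\infty$.

Suppose a smooth completion $(W,D+E)$ of $S_0$ has a $\PP^1$-ruling with $F\cdot(D+E)\leq2$, where $E$ lies over $\Sing S'$. The $\Q$-span of $E$ contains the lattice $E_8$, at least after further blowups on $D$. So $E$ is not vertical by \ref{lem:E6}, and each of $D$ and $E$ contains a section. Then no fiber is contained in $D+E$. Since $D+E$ has $\rho(W)$ components, Fujita's formula \cite[4.16]{Fuj} shows that each fiber has exactly one component outside $D+E$.

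Contract the vertical $(-1)$-curves in the boundary. Now a singular fiber has a unique $(-1)$-curve $L$, which is its only component outside the boundary. The curve $L$ is multiple, so it meets no section, and the rest of the fiber has at most two connected components. One of them meets the section in $D$ and the other one meets the section in $E$. Hence $E$ is connected. But $S'$ has two singular points, a contradiction.
\end{proof}

\end{document}
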